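# Lattice paths of slope $a/c$: the degree of Knuth's constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banderier and Wallner solved a problem of Knuth by showing that a ratio of two numbers of lattice paths below a line of slope $2/5$ equals $\kappa_1-\kappa_2/s+O(s^{-2})$. They found that both constants are quintic and cannot be written with radicals. We determine the nature of these constants for a general slope $a/c$. For all but finitely many coprime pairs $2\le a<c$, both have degree exactly $\binom{a+c-2}{a-1}$, and their Galois group is the alternating or symmetric group on $a+c-2$ letters. For the slopes $2/c$ the degree formula has no exception, and radicals suffice only for Duchon's slope $2/3$.

The key ingredient is the Galois group of the kernel at its singularity, which we obtain by comparing its wild ramification with a bound on discriminants.

## 1. Introduction

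The kernel method expresses the generating functions of directed lattice paths through the roots of one polynomial, the kernel. Banderier and Flajolet [1] made it a general tool for enumeration and asymptotics. It applies to paths below a line of rational slope, which had been counted by Bizley [4] and Duchon [11].

In 2014, following work of Nakamigawa and Tokushige [14], Knuth conjectured a two-term law for the slope $2/5$. Banderier and Wallner [2] proved it, and showed by computer algebra that its two constants have degree 5 and Galois group $S_5$. Their longer paper [3] extends the closed forms and the periodic singularity analysis to other rational slopes. Expansions for general conditioned walks are given in [9].

The shape of the asymptotics is thus understood, and our subject is the constants. The closest result we know is that of Bousquet-Mélou [7], who used the Galois group of the kernel over $\mathbb Q(z)$ to show that the generating function of excursions has degree $\binom{a+c}{a}$. This does not determine the constants. They come from one particular value of $z$, at which the kernel has a double root.

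At that value the kernel is $(x-1)^2$ times one of the *abc-polynomials* of Borisov [5]. He conjectured that these are irreducible and proved it for a set of density one; see also [6] for $a=1$. The use of Newton polygons and discriminants for these polynomials is due to him. We need much more than irreducibility, namely that the Galois group contains the alternating group.

**Definition 1.1.** Throughout, $2\le a<c$ are coprime, $n=a+c$ and $N=n-2$. For $1\le b\le a$, let $A_s(b)$ be the number of paths with East and North unit steps from $(0,0)$ to $(cs-1,as-1)$ that stay strictly below the line $y=(ax+b)/c$.

Section 2 states the results, and Section 3 gives closed forms for the constants. Section 4 describes the roots of the kernel at the ramified primes. Section 5 proves a discriminant inequality, which Section 6 uses to find the Galois group. Section 7 deduces the degrees. Section 8 treats the slopes $2/c$, and Section 9 lists what remains open.

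## 2. Knuth's problem for an arbitrary rational slope

Knuth's two sequences are $A_s(2)$ and $A_s(1)$ for $(a,c)=(2,5)$. For every slope, Theorem 3.1 gives explicit algebraic numbers such that
$$
A_s(b)\sim R_b\sqrt{\frac{c}{2\pi a}}\,\frac{\bigl(n^n/(a^ac^c)\bigr)^s}{(ns)^{3/2}},\qquad
\frac{A_s(2)}{A_s(1)}=\kappa_1-\frac{\kappa_2}{s}+O(s^{-2}).\tag{2.1}
$$

**Theorem 2.1** [The degree of Knuth's constants]. *For all but finitely many slopes $a/c$, each of the numbers $\kappa_1$, $\kappa_2$, $R_b$ and $R_{b'}/R_b$ (with $b\ne b'$) has degree exactly*
$$\binom{a+c-2}{a-1}$$
*over $\mathbb Q$. They all generate the same field, whose Galois closure has group $\mathrm{Alt}(N)$ or $\mathrm{Sym}(N)$. In particular none of them is expressible by radicals. Moreover, a rational linear combination of $R_1,\dots,R_a$ is rational only if its coefficients are all equal.*

**Theorem 2.2** [Slopes $2/c$]. *For $a=2$ and every odd $c\ge3$, both $\kappa_1$ and $\kappa_2$ have degree $c$. They are expressible by radicals if and only if $c=3$.*

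## 3. Closed forms and asymptotics

As in [2], give the point $(x,y)$ the altitude $ax-cy+b-1$. Then $A_s(b)$ counts nonnegative walks with jumps $+a,-c$ and length $ns-2$, going from $b-1$ to $c-a+b-1$. Weight these jumps by $c/n$ and $a/n$, and let $W_{i,j}(z)$ be the generating function of nonnegative walks from $i$ to $j$. The kernel is
$$K(z,x)=cx^n-\frac nz\,x^c+a,\qquad K(1,x)=(x-1)^2f(x).$$
Let $G$ be the Galois group of $f$ over $\mathbb Q$, acting on its $N$ roots.

For $0<|z|<1$ the kernel has $c$ small roots $u_i$ inside the unit circle and $a$ large roots $v_j$ outside it. For $|z|\le1$, a root lies on the circle only if $z^n=1$. As $z\to1$, two roots $u_1,v_1$ tend to 1. The others tend to the roots of $f$, which are simple and off the circle.

A dot denotes the derivative with respect to $\varepsilon=1/z-1$ at $z=1$. The expansion
$$\frac{ce^{a\theta}+ae^{-c\theta}}n=1+\frac{ac}2\theta^2+\frac{ac(a-c)}6\theta^3+\cdots$$
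and implicit differentiation give $u_1-v_1\sim-2\sqrt{2\varepsilon/(ac)}$ and
$$
(u_1+v_1)^{\displaystyle\cdot}=\frac{2(c-a+3)}{3ac},\quad (u_1v_1)^{\displaystyle\cdot}=\frac{2(c-a)}{3ac},\quad \dot v_j=\frac{v_j}{c(v_j^a-1)}\quad(j\ge2).\tag{3.1}
$$
With $e_j$ and $h_j$ the elementary and complete symmetric polynomials, set
$$R_b(z)=(-1)^{b-1}e_{b-1}(v_2,\dots,v_a)\,h_{a-b}(u_1,v_1,v_2,\dots,v_a),\qquad \Theta=R_2/R_1 .$$

**Theorem 3.1** [Closed forms for the constants]. *The estimates (2.1) hold with*
$$R_b=R_b(1)>0,\qquad \kappa_1=\Theta(1),\qquad \kappa_2=\frac3{2n}\dot\Theta .$$
*Moreover $R_1+\dots+R_a=a$.*

*Proof.* The kernel method [1], applied to the walk and to its time reversal, gives
$$\sum_jW_{0,j}Y^j=\frac E{\prod_j(1-Y/v_j)},\qquad \sum_iW_{i,0}X^i=\frac E{\prod_i(1-u_iX)},$$
where $E=W_{0,0}=(-1)^{a-1}n/(cz\,v_1\cdots v_a)$. Separating the walks that touch 0 yields $W_{i,j}=W_{i-1,j-1}+W_{i,0}W_{0,j}/E$. Hence
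$$\sum_{i,j}W_{i,j}X^iY^j=\frac{E}{(1-XY)\prod_i(1-u_iX)\prod_j(1-Y/v_j)}.$$
The part symmetric in $u_1,v_1$ is analytic at $z=1$. Put $g(Y)=(Y-u_1)\prod_j(Y-v_j)$. Since
$$(1-v_1X)(u_1-Y)-(1-u_1X)(v_1-Y)=(u_1-v_1)(1-XY),$$
the antisymmetric part is
$$\frac{n(u_1-v_1)}{2cz}\cdot\frac{\prod_{j\ge2}(1-v_jX)}{1-\frac n{cz}X^a+\frac acX^n}\cdot\frac1{g(Y)}.$$
Modulo $Y^c$ we have $1/g=\frac1a\,K(z,Y)/g(Y)$. Expanding the polynomial $K/g$ at infinity shows that its coefficient of $Y^{c-1-j}$ is $c\,h_j(u_1,v_1,\dots,v_a)$ for $j<a$. The singular part of $W_{b-1,c-a+b-1}$ at $z=1$ is therefore
$$\frac{n(u_1-v_1)}{2az}R_b(z).$$

This generating function is a monomial times a series in $z^n$, so its $n$ dominant singularities contribute equally. For $\phi$ analytic at 1, singularity analysis [12, Chapter VI] transfers $\sqrt{1-z}\,\phi(z)$ to
$$-\frac1{2\sqrt{\pi \ell^3}}\Bigl(\phi(1)\Bigl(1+\frac3{8\ell}\Bigr)+\frac{3\phi'(1)}{2\ell}+O(\ell^{-2})\Bigr)$$
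in degree $\ell$. Taking $\ell=ns-2$ and removing the weight $(c/n)^{cs-1}(a/n)^{as-1}$ gives (2.1).

For $0<z<1$ we have $1/g=\frac{cz}{n(u_1-Y)}\sum_jW_{0,j}Y^j$. Letting $z\to1$ shows that the coefficients of $1/g$ at $z=1$ are positive, so $R_1>0$. Also $R_b\ge R_1$, because $A_s(b)\ge A_s(1)$. Finally $\sum_bR_b=h_{a-1}(1,1)=a$. ∎

By (3.1), all these constants are symmetric rational functions over $\mathbb Q$ of the $a-1$ roots of $f$ outside the unit circle.

## 4. The roots of the kernel at a prime

Fix a prime $p\mid acn$. Put $(e,e')=(a,-c)$, $(-c,a)$ or $(n,c)$ according as $p$ divides $a$, $c$ or $n$, and let $p^k\,\|\,e$. The equation $K(1,x)=0$ becomes
$$\Phi(x):=\frac{x^e-1}{e}-\frac{x^{e'}-1}{e'}=0 .$$

We view the roots in $\overline{\mathbb Q}_p$, with valuation $\nu(p)=1$, and write $t\approx t'$ if $\nu(t/t'-1)>0$. Let $L_0\subset L$ be the maximal unramified and maximal tame extensions of $\mathbb Q_p$. Their absolute Galois groups are the inertia group $I$ and the wild inertia group $P$. Subscripts on $I$ and $P$ denote stabilizers.

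Let $Z_p$ be the set of roots of $f$ that are not units. It is empty if $p\mid n$. If $p\mid a$, it consists of $c$ roots of valuation $k/c$. The map
$$x\mapsto x_0=x(1-cx^a/n)^{1/c}$$
is then an equivariant bijection from $Z_p$ to the $c$-th roots of $a/n$, and its inverse is a power series over $\mathbb Z_p$. So $P$ fixes $Z_p$, and the $I$-orbits on $Z_p$ have length $c/\gcd(k,c)$. If $p\mid c$, the same holds for $1/x$ with $a$ and $c$ exchanged.

Write each unit root as $x=\zeta(1+y)$, where $\zeta^e=1$, $\zeta$ has order prime to $p$, and $\nu(y)>0$. Call $x$ *special* if $\zeta=1$ and *generic* otherwise. Put
$$\mathfrak d(x)=\sum_{x'\in Ix,\ x'\ne x}\nu(x-x'),\qquad \epsilon_i=\frac1{p^{i-1}(p-1)}.$$

**Lemma 4.1** [Orbits of inertia]. *The roots with a given $\zeta$ form the following $I$-orbits, indexed by a level $1\le i\le k$. In each case $y$ is a uniformizer of $L_0(x)$.*

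| orbit | length | $\nu(y)$ | $\mathfrak d(x)$ |
|---|---|---|---|
| generic, level 1 | $p$ | $1/p$ | $1$ |
| special, level 1 (empty if $p=2$) | $p-2$ | $1/(p-2)$ | $1-1/(p-2)$ |
| generic, level $i\ge2$ | $1/\epsilon_i$ | $\epsilon_i$ | $i-1/(p-1)$ |
| special, level $i\ge2$ | $1/\epsilon_i$ | $\epsilon_i$ | $i-1/(p-1)+\epsilon_i$ |

*Proof.* The number $\binom ej/e$ has valuation $-\nu(j)$ for $j\le p^k$, and always at least $-k$. So the Newton polygon of $\Phi(\zeta(1+y))$ passes through the points $(p^j,-j)$, $1\le j\le k$. These are preceded by $(0,0)$ if $\zeta\neq1$, and by $(2,0)$ if $\zeta=1$ and $p$ is odd.

Each side has height one, so it gives an Eisenstein factor. For $p=2$ and $\zeta\ne1$ the first two sides are collinear, but the residual polynomial $S^2+S+\text{const}$ is separable. This gives two Eisenstein quadratics, which we call levels 1 and 2 in either order.

The special orbit of level 1 is tame, which gives its value of $\mathfrak d$. For any other unit root, expand $\Phi(x(1+\lambda))$. The coefficient of $\lambda$ is $x^e-x^{e'}\approx1-x^{e'}$, and the polygon continues through the same points $(p^j,-j)$. Thus $p-1$ roots $x(1+\lambda)$ satisfy
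$$\lambda^{p-1}\approx-p\,(1-x^{e'}),\tag{4.1}$$
and $1/\epsilon_j$ roots have $\nu(\lambda)=\epsilon_j$ for each $2\le j\le k$. Here we count the double root 1.

For $i\ge2$, the orbit of $x$ is obtained from $x$ and the first $i$ of these groups by removing the $p^{i-1}$ roots of lower level, for which $\nu(\lambda)=\epsilon_i$. For $i=1$ it consists of $x$ and the first group. Summing gives the last column. ∎

Let $C_p$ be the special orbit of level 1, and call the other unit roots *wild*. They are exactly the roots moved by $P$. For odd $p$, a wild $I$-orbit splits into 1 or $p-1$ orbits of $P$, which are distinguished by the class of $y$ for $\approx$.

For $p$ odd and $x$ wild, let $D(x)\subseteq Px$ consist of $x$ and the $p-1$ roots in (4.1). Since $\nu(x^e-1)\ge k$, the Newton polygon of $X^e-1$ at $x$ gives an $e$-th root of unity $\eta$ with $\nu(x-\eta)\ge1/p$. So $D(x)$ is the set of roots in the disc $\nu(\cdot-\eta)\ge1/p$.

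**Lemma 4.2** [Wild roots have their own fields]. *Let $p$ be odd, $x$ wild, and $x'$ a root with $P_{x'}\subseteq P_x$. Then $x'\in Ix$. If $x$ is special, then $x'\in Px$.*

*Proof.* The hypothesis says that $L(x)\subseteq L(x')$, so $x'$ is wild. We use the residual invariant of the last ramification break.

The powers $y^j$, $0\le j<[L(x):L]$, have distinct valuations modulo $\nu(L^\times)$. For $\sigma\in P$ and $t\in L(x)^\times$ put $\theta_t=\sigma t/t-1$. Expand $t$ in this basis, and let $j$ be the index of its dominant term. Then
$$\theta_t=j\theta_y+\text{terms of valuation}>\nu(\theta_y).\tag{4.2}$$
In particular $\theta_t^{p-1}\approx\theta_y^{p-1}$ whenever $\nu(t)$ generates the value group of $L(x)$ modulo that of $L$.

Choose $\sigma$ with $\theta_y$ nonzero and of maximal valuation. The class $J$ of $\theta_y^{p-1}$ then depends only on the field $L(x)$. By (4.1),
$$J\approx-p(1-x^{e'})/y^{p-1}.$$
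Let $\xi_i$ be a primitive $p^i$-th root of unity. For $i\geq2$ the field $L(\xi_i)$ has invariant $J_i=-p/(\xi_i-1)^{p-1}$. The polygon in Lemma 4.1 gives $y^p\approx p(\zeta^{e'}-1)/e'$ at the generic level 1, and $y^{p-1}\approx(\xi_i-1)^{p-1}$ at level $i\ge2$. Therefore:

- at the generic level 1, $J^p\approx-p(1-\zeta^{e'})$ and $\nu(J)=1/p$;
- at the generic level $i\ge2$, $J\approx(1-\zeta^{e'})J_i$ and $\nu(J)=1-p^{1-i}$;
- at the special level $i\ge2$, $J\approx-e'yJ_i$ and $\nu(J)=1-p^{1-i}+\epsilon_i$.

These valuations are distinct and increase with the level. So $J$ determines the level and $\zeta$, and for a special root it also determines the class of $y$. This settles the case $L(x)=L(x')$.

If the inclusion is strict, $x'$ has higher level, so its invariant $J'$ satisfies $\nu(J')>\nu(J)$. Let $\sigma\in P$ fix all roots of unity. It stabilizes $D(x')$, so $\nu(\theta_{y'})\ge\nu(J')/(p-1)$. By (4.2) in the field $L(x')$, the same bound holds for $\nu(\theta_y)$, which forces $\sigma x=x$. Hence $L(x)=L(\xi_i)$ for some $i\geq2$. Then $J\approx J_i$, which the list excludes. ∎

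**Lemma 4.3** [Blocks]. *Let $f$ be irreducible, $p$ odd and $|e|\ne p$.*

1. *Some $p$-cycle of $\mathrm{Sym}(N)$ preserves every $G$-orbit on ordered pairs of roots.*
2. *If $B$ is a block of $G$ with $|B|>1$ and $x\in B$ is wild, then $p$ divides $|B\cap Px|$.*

*Proof.* There is a root $x_1$ that is generic of level 1 or special of level 2. Its orbit $Px_1$ has $p$ points. By Lemma 4.2, $P_{x'}$ is transitive on $Px_1$ for every root $x'\notin Px_1$. So a $p$-cycle induced by $P$ on $Px_1$, extended by the identity, has the first property. It preserves every block system, so $|B|\ge p$.

If the second claim failed, we would have $P_B=P_x$. Then $P_{x'}\subseteq P_x$ for all $x'\in B$, so $B\subseteq Ix$. Now $I_B$ is transitive on $B$ and normalizes $P$, so $B$ meets each $P$-orbit at most once. This gives $|B|\le p-1$, a contradiction. ∎

**Lemma 4.4** [Two elements of inertia].

1. *If $p\ge5$, the image of $I$ contains an element $\tau$ of odd order that is a cycle on $C_p$ and fixes every wild root.*
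2. *If $k\ge2$, it contains an element of order $p$ that moves only special roots of level $k$.*

*Proof.* Work in the splitting field of $f(X)(X^{|e|}-1)$ over $L_0$. Lift a generator of tame inertia, and let $\tau$ be its component at the primes dividing $p-2$. It is a cycle on $C_p$, of order prime to $p(p-1)$. So it fixes the $e$-th roots of unity and stabilizes each $D(x)$. A solvable transitive group of degree $p$ has order dividing $p(p-1)$, so $\tau$ fixes $D(x)$ pointwise.

For the second claim, the upper ramification group $I^t$ fixes a wild root $x$ exactly when
$$t>\mathfrak d(x)-1+\max_{x'\in Ix\setminus\{x\}}\nu(x-x')$$
(see [8, Appendix]). By Lemma 4.1 and (4.1), the right side is $k-1+p\epsilon_k/(p-1)$ for special roots of level $k$. It is at most $k-1$ for all other wild roots. So a suitable $I^t$ acts as a nontrivial $p$-group moving only the former. ∎

## 5. A discriminant inequality

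From now on $O$ and $o$ refer to $n\to\infty$, uniformly in $a$. To prove a statement for large $n$, we take a sequence of counterexamples and pass to subsequences freely. We use the standard bound $\sum_{p\mid acn}(\log p)/p=O(\log\log n)$.

Let $\Omega$ be a $G$-orbit of roots, divided into $r\ge1$ blocks of size $m$. For a unit root $x$ in a block $B$, define
$$\gamma_p(x)=\sum_{x'\in B\cap Ix,\ x'\ne x}\nu(x-x'),\qquad \Gamma_p=\frac{\log p}{|\Omega|}\sum_{x\in\Omega\setminus Z_p}\gamma_p(x),\qquad\Gamma=\sum_{p\mid acn}\Gamma_p .$$
Let $r_B\le r$ be the length of the $I$-orbit of $B$. Then $\gamma_p(x)$ is the valuation of the different of $L_0(x)$ over the fixed field of $I_B$. That field has degree $r_B$, so the bound on differents in [15, III §6] gives
$$\gamma_p(x)\ge\mathfrak d(x)-1+1/r_B-\nu(r_B).\tag{5.1}$$

Let $t_p$ be the proportion of $\Omega$ lying in $Z_p$, and put
$$\alpha=\sum_{p^k\|a}t_pk\log p,\qquad\beta=\sum_{p^k\|c}t_pk\log p,\qquad T_j(B)=\sum_{x\in B}x^{-j}.$$
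The equation $cx^a+ax^{-c}=n$ shows that every complex root satisfies
$$\varrho^{-1}\le|x|\le\Bigl(\frac{n+a}c\Bigr)^{1/a},\qquad\text{where }\varrho=\Bigl(\frac{n+c}a\Bigr)^{1/c}.$$
By the product formula the mean of $\log|x|$ on $\Omega$ is $\alpha/c-\beta/a$. Hence
$$-\log\varrho\le\frac\alpha c-\frac\beta a\le\frac2c,\qquad \frac\beta a\le\frac{\log(n+c)}c .\tag{5.2}$$

**Proposition 5.1** [Discriminant inequality]. *Put $\omega=\frac{m-1}{m+1}\varrho^{-2}$ and*
$$Q=\frac1{|\Omega|}\sum_{j\ge1}\frac{\omega^j}j\sum_B|T_j(B)|^2.$$
*Then*
$$\Gamma+Q+\frac mc\,\frac{(\log a-\alpha)^2}{\log a}+\frac ma\,\frac{\beta^2}{\log c}\le1+\log\frac{m+1}2+\frac mc\log(n+c)+\frac\beta a .$$

*Proof.* Consider the nonzero rational number $\Delta=\prod_B\prod_{x\ne x'\in B}(1/x-1/x')$. The points $\xi=1/(\varrho x)$ lie in the closed unit disc. For $0<t<1$ they satisfy
$$|\xi-\xi'|\le|1-\xi\bar\xi'|\le t^{-1/2}|1-t\xi\bar\xi'|.$$
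Take $t=(m-1)/(m+1)$, expand the logarithms in series, and remove the diagonal terms. This gives
$$\frac{\log|\Delta|}{|\Omega|}\le m\log\varrho+\log\frac{m+1}2+1-Q,$$
which is also true for $m=1$.

Now bound the valuations of $\Delta$. Pairs of unit roots contribute at least $|\Omega|\,\Gamma$ to $\log|\Delta|$. Let $j_B=|B\cap Z_p|$. The other pairs of $B$ contribute to $\nu(\Delta)$ at least
$$-\frac kc\bigl(m^2-(m-j_B)^2\bigr)\ \text{ if }p\mid a,\qquad \frac ka\,j_B(j_B-1)\ \text{ if }p\mid c.$$
The remaining primes contribute nonnegatively. Apply the Cauchy–Schwarz inequality over the blocks and then over the primes, and use $m\log\varrho+\frac mc\log a=\frac mc\log(n+c)$. ∎

If $\Omega$ is the set of all roots, then $\alpha=\frac cN\log a$ and $\beta=\frac aN\log c$. Since $\frac nc-\frac{a^2}{cn}-\frac an=1$, the inequality becomes
$$\Gamma+Q\le1+\log\frac{m+1}2+\frac{\log n+O(1)}r+o(1).\tag{5.3}$$

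**Proposition 5.2** [Transitivity]. *For large $n$, the group $G$ is transitive.*

*Proof.* Suppose that $\Omega$ is an orbit of size $m\le N/2$, and take $r=1$. Then $\gamma_p=\mathfrak d$, and Lemma 4.1 gives $\mathfrak d(x)\ge i-4/p$ at level $i$.

*Step 1: few roots have low level.* For $1\le j<k$, let $\mu_{p,j}$ be the proportion of $\Omega$ made of unit roots of level at most $k-j$. Such a root satisfies $\nu(x^{e/p^j}-1)\ge k-j$. For $k-j=1$ this follows from $\nu(y)\ge1/p$. Otherwise $\nu(y)\ge\epsilon_{k-j}$ shows that the valuation exceeds $1/(p-1)$. Each further $p$-th power then adds exactly 1, and $\nu(x^e-1)\ge k$.

The Weil height of $x$ is at most $\log\varrho+\frac1c\log a\le\frac1c\log 2n$, and $x$ is not a root of unity. Liouville's inequality for $x^{e/p^j}-1$ gives
$$\mu_{p,j}\log p\le\min\Bigl(\log p,\ \frac{2\log2n}{p^j}\Bigr)+\frac{\log2}{k-j}.$$

Sum over $p$ and $j$. The last terms total $O(\sum_p(1+\log k))=o(\log n)$, by the divisor bound. Put $Y=\log n/\sqrt{\log\log n}$. The minima with $p^j\le Y$ total $O(Y)$. The others total $O(\log^2n/(Y\log\log n))$, because $acn$ has $O(\log n/\log\log n)$ prime factors. So $\sum\mu_{p,j}\log p=o(\log n)$, and
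$$\Gamma\ge\log(acn)-\alpha-\beta-o(\log n).\tag{5.4}$$

*Step 2: few roots are non-units.* Put $w=(x^a-1)/a=(1-x^{-c})/c\neq0$, so that $(1+aw)^c(1-cw)^a=1$. If $|w|\le n^{-3/2}$, then
$$c\log(1+aw)+a\log(1-cw)=-\tfrac12acn\,w^2(1+o(1))$$
is nonzero and smaller than $2\pi$ in modulus, which is impossible. So $|w|>n^{-3/2}$.

Since $f(1)=acn/2$, the number $w$ is a unit at the primes not dividing $acn$. At the others, $\nu(w)=-k$ on $Z_p$, and $0\le\nu(w)\le3/p$ on the unit roots. The product formula gives
$$\alpha+\beta\le\tfrac32\log n+O(\log\log n).\tag{5.5}$$

*Step 3.* We may assume $a/c\to\rho$ and $m/c\to u\le(1+\rho)/2$. If $\rho=0$, then $\beta=o(\log n)$ by (5.2), so (5.4) gives $\Gamma\ge(2-o(1))\log n$. Proposition 5.1 gives $\Gamma\le(\frac32+o(1))\log n$, a contradiction.

If $\rho>0$, assume $\alpha/\log n\to t$. Then $\beta/\log n\to\rho t$ by (5.2), and $(1+\rho)t\le3/2$ by (5.5). Proposition 5.1 and (5.4) give
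$$3-(1+\rho)t+u(1-t)^2+u\rho t^2\le1+u.$$
This is $(2-(1+\rho)t)(1-ut)\le0$. But the two factors are at least $1/2$ and $1/4$. ∎

## 6. The Galois group of the critical kernel

**Proposition 6.1** [Primitivity]. *For large $n$, the group $G$ is primitive.*

*Proof.* Suppose that there are $r\ge2$ blocks of size $m\ge2$.

**Case 1: $n$ has an odd prime factor $p\ne n$.** Since $m\mid n-2$, we have $p\nmid m$. By Lemma 4.3 every block meets $C_p$. So the blocks are $P$-stable and $I$ permutes them transitively. Then $r$ divides $p-2$. It also divides the number of $P$-orbits in a wild $I$-orbit, which is 1 or $p-1$. Hence $r=1$, a contradiction. This case needs only the irreducibility of $f$, and no lower bound on $n$.

**Case 2: $n$ is prime.** Here $m,r\ge3$ are odd, and all roots are congruent to 1 at the prime $n$. Put $\pi_B=\prod_{x\in B}x^{-1}$. The rational number $\sum_B\pi_B$ is congruent to $r$ modulo $n$. We have $|\pi_B|\le\varrho^m$, and the only poles of $\pi_B$ are at primes $p\mid a$, where $\nu(\pi_B)\ge-km/c$.

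Suppose that $r>\log^2n$. Then $\sum\pi_B$ is an integer and $\varrho^m=1+o(1)$. Since $r<n/3$, the sum equals $r$. Therefore $\frac1r\sum|1-\pi_B|^2=o(1)$, and $|\prod(1-\pi_B)|\le2^{-r}<1/a$. But this product is rational with denominator dividing $a$. It is nonzero, since the $\pi_B$ are conjugate and $\prod\pi_B=\pm c/a$. This contradiction shows that $r\le\log^2n$.

Now $\sum\pi_B-r$, multiplied by its denominator, is a multiple of $n$ of modulus at most $2r(2n)^{2/3}<n$. So $\sum\pi_B=r$. One of $a,c$ is even, and we work at $p=2$.

*If $c$ is even*, then $\pi_B\equiv0$ for the blocks that meet $Z_2$. The other blocks have odd size and no $P$-fixed point. So they form $P$-orbits of even length, on which the residue of $\pi_B$ is constant. Hence $r$ is even, a contradiction.

*If $a$ is even and $m\le a/2$*, the same argument applies to $1/\pi_B$, with the bound $2r(2n)^{m/a}<n$.

*If $a$ is even and $m>a/2$*, every block meets $Z_2$. Otherwise two conjugate blocks would lie among the $a-2$ unit roots. So all blocks are $P$-stable.

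Let $1\le j\le n/\log^4n$. Newton's identities give $\sum_BT_j(B)=-2$. We claim that $\nu(T_j(B))>0$ for every $B$. The unit roots of $B$ form $P$-orbits of even length, so they contribute 0 to the residue. On $Z_2$ we have $x^{-j}=\sum_{\ell\ge-j}b_\ell x_0^\ell$ with $b_\ell\in\mathbb Z_2$. The $I_B$-orbits on $B\cap Z_2$ have length at least $c/(kr)>j$, so summing over them kills the negative powers. Thus $T_j(B)\equiv|B\cap Z_2|\,b_0$. Summing over $B$ gives $cb_0\equiv0$, which proves the claim.

The rational number $\sum_{B<B'}T_j(B)T_j(B')$ has valuation at least $-2jk/c>-1$ at each prime dividing $a$, and is integral elsewhere. By the claim it is an even integer. So
$$\sum_BT_j(B)^2\equiv0\pmod4,\qquad \sum_BT_j(B)^2\equiv rm^2\equiv-2m\pmod n.$$
As $m$ is odd, this forces $\sum_B|T_j(B)|^2\ge2n-2m$.

In our range $\omega^j=1-o(1)$, so $Q\ge(2-2/r-o(1))\log n$. Also $\Gamma\ge\Gamma_n\geq\frac{m-1}N\log n$. Then (5.3) gives $2-2/r\le1+o(1)$, contradicting $r\ge3$.

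**Case 3: $n=2^h$.** If $c$ is prime, inertia at a prime dividing $a$ gives an element of order $c>N/2$, and $G$ is primitive. So let $c$ be composite. Then at least $2c/3\ge N/3$ roots are wild of top level at each prime dividing $c$.

At $p=2$ all roots are special, and their mean level is at least $h-1$. By (5.1), $\Gamma_2\ge\log m-\log8$. So $\Gamma'=\Gamma-\Gamma_2$ satisfies
$$\Gamma'\le1+\log6+\frac{\log n+O(1)}r+o(1),\qquad 1+\log 6<2.8.\tag{6.1}$$
Let $x$ be wild of level $i$ at an odd prime. By Lemma 4.3, $\gamma_p(x)=1$ if $i=1$, and $\nu(r_B)\le i-2$ if $i\ge2$. With (5.1),
$$\gamma_p(x)\ge\max\Bigl(\frac{p-2}{p-1},\ i-\frac32-\log_pr\Bigr).\tag{6.2}$$
We distinguish three ranges of $r$.

*(a) $r$ is constant.* For $p>r$ we have $\nu(r_B)=0$. So (5.1) gives $\gamma_p(x)\ge\frac{r+1}{2r}\,i-O(1/p)$ for wild roots, the primes $p\le r$ being absorbed in the error term. For $x\in C_p$ we have $\gamma_p(x)\ge1/r-1/(p-2)$.

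At most $|e|/p^j$ roots have level at most $k-j$, so replacing $i$ by $k$ costs $O(1/p)$ on average. Hence
$$\Gamma'\ge\frac{a\log a+c\log c}{rn}+\frac{r-1}{6r}\log c-O(\log\log n).$$
The first term is at least $\frac1r\log(n/2)$, so this contradicts (6.1).

*(b) $r\to\infty$ and $r\le\log^2n$.* At the top level, (6.2) gives $\gamma_p(x)\ge k/(4+2\log r)$. So $\Gamma'\ge\log c/(12+6\log r)$, contradicting (6.1).

*(c) $r>\log^2n$.* Now $\Gamma'<2.8$ for large $n$. By (6.2), the primes dividing $c$ are bounded.

We first show that $m$ is even. Work at $p=2$, and let $B$ contain a root $x'$ of level $h$. All $I$-orbits have 2-power length. If $m$ is odd, some $x\in B$ therefore has $I_x=I_B$. Let $i<h$ be its level. Then $B\cap Ix'$ has $2^j$ points, where $j=h-i$, and
$$\gamma_2(x')=\mathfrak d(x')-\mathfrak d(x)=j+2^{1-h}-2^{1-i}.$$
By the distances found in Lemma 4.1, the ball formed by the $2^j$ roots nearest to $x'$ (including $x'$) would give the sum $j+2^{1-h}$. So $B\cap Ix'$ is not this ball.

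Both sets are blocks of $I$, so they share at most $2^{j-1}$ points. Each point outside the ball lowers the sum by at least $2^{-j}$, for a total of at least $1/2$. Hence $i=2$ and $m\ge2^{h-2}$, which is impossible in this range. So $m$ is even.

Let $p\mid a$. Since $c$ is odd, $Z_p$ is not a union of blocks, so some block $B$ meets both $Z_p$ and the unit roots. Then $r_B$ divides $c$ and one of the lengths in Lemma 4.1, so $r_B<p$. Also $r_Bm\ge c/k$. It follows that
$$r<2kp,\tag{6.3}$$
and in particular $p\to\infty$.

If $a=p$, then $I$ has only two orbits on the roots, so it is transitive on the blocks and $r\mid c$. Thus $r$ divides $2^{h-1}-1$ and has bounded prime factors. For an odd prime $q$,
$$\operatorname{ord}_q(2^{h-1}-1)\le\operatorname{ord}_q(2^{q-1}-1)+\operatorname{ord}_q(h-1).$$
So $r=O(\log n)$, a contradiction.

If $a$ is composite, (6.2) gives $\Gamma_p\ge\frac a{3N}\log p$, so $a=o(n)$. Then $\Gamma_q\ge(1-o(1))\frac{q-2}{q-1}\log q$ for each $q\mid c$. Since
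$$\tfrac12\log3+\tfrac34\log5+\tfrac56\log7>3.3,$$
the number $c$ has at most two prime factors. One of its prime-power factors $q^\ell$ is thus at least $\sqrt c$. Applying (6.3) to the least prime factor of $a$ gives $r=O(\sqrt a)=o(\sqrt n)$. By (6.2), $\Gamma_q\ge\frac13\log(q^\ell/r)-O(1)\to\infty$, a contradiction. ∎

We now use two consequences of the classification of finite simple groups. Let $H$ be a primitive group of degree $N$ that does not contain $\mathrm{Alt}(N)$.

**(J)** (Jones [13].) If $H$ contains a cycle with $j\le N-2$ fixed points, then $j\le2$. Apart from some groups of degree at most 24, none of them solvable:

- for $j=0$, either $N$ is prime and $H\le AGL_1(N)$, or $PGL_d(q)\le H\le P\Gamma L_d(q)$ on projective points;
- for $j=1$, $H$ is affine, or is $PSL_2(p)$ or $PGL_2(p)$ on the projective line.

**(F)** Let $N$ be large, and let $H$ be 2-transitive or affine. If $N$ is odd, every nontrivial element fixes fewer than $N/2$ points. A nontrivial element of odd order fixes at most $N/3$ points, with equality only in affine groups over $\mathbb F_3$.

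Fact (F) is read from the list of 2-transitive groups [10, §7.7]. In affine groups the fixed sets are affine subspaces. In projective groups they are unions of eigenspaces or subgeometries. The symplectic groups have even degree, and their elements of odd order fix at most $(1/4+o(1))N$ points. In the unitary, Suzuki and Ree groups, nontrivial elements fix $O(\sqrt N)$ points.

**Theorem 6.2** [The Galois group]. *For large $n$ and all $2\le a<c$, the group $G$ contains $\mathrm{Alt}(N)$.*

*Proof.* Suppose not. By Proposition 6.1, $G$ is primitive.

First let $c$ be prime. Then $G$ contains a $c$-cycle, which fixes $a-2$ points, so $a\le4$ by (J). Inertia at $c$ is generated by an element $\sigma$ with two cycles, of lengths $a$ and $c-2$. If these are coprime, a power of $\sigma$ is an $a$-cycle, contradicting (J). Otherwise $a=3$, the degree $N$ is even, and $\sigma^3$ fixes exactly three points. This is impossible in the groups listed for $j=1$.

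Now let $c$ be composite. We claim that (F) applies. If Lemma 4.3 holds for some odd prime, consider the group of all permutations preserving the $G$-orbits on pairs (Wielandt's 2-closure). It is primitive and contains a $p$-cycle with a fixed point, so it is 2-transitive by Jordan's theorem (see [13]). Hence so is $G$. Otherwise $c$ is a power of 2 and $n$ is prime. Then inertia at $n$ gives an $N$-cycle, and the claim follows from (J).

It remains to contradict (F), using Lemma 4.4 at a prime dividing $c$.

- If $4\mid c$, then $N$ is odd and an involution moves at most $c/2\le N/2$ points.
- If $9\mid c$, an element of order 3 moves at most $2c/3\le2N/3$ points. Equality requires $a=2$. In that case inertia at 2 gives an $N$-cycle, which $AGL_d(3)$ does not contain for $d\ge2$.
- Otherwise $c$ has a prime factor $q\ge5$. The element $\tau$ fixes the $c-q$ wild roots. This is more than $N/3$ if $c\ge3q$, or if $c=2q$ and $a=q-2$.
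- In the remaining case $c=2q$, and $q-2$ does not divide the odd number $a<2q$. So $\tau^a$ is nontrivial, of odd order, and moves only points of $C_q$. These number fewer than $N/2$. ∎

## 7. The degree of the constants

*Proof of Theorem 2.1.* By Theorem 6.2 we may assume $G\supseteq\mathrm{Alt}(N)$. Since $1\le a-1<N/2$, the group $G$ acts faithfully and primitively on the $(a-1)$-subsets of roots. A symmetric rational function of $v_2,\dots,v_a$ over $\mathbb Q$ therefore has a value that is either rational or generates the fixed field of the stabilizer of this set. That field has degree $\binom N{a-1}$, and its Galois closure has group $G$. So it suffices to prove irrationality.

*The leading constants.* Suppose $\sum_b\lambda_bR_b=\lambda_0$ with rational coefficients. By conjugation this relation holds for every tuple of $a-1$ distinct roots. It has degree at most $a-1$ in each variable, and each variable has at least $c$ values available when the others are fixed. By induction on the variables, it is a polynomial identity.

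Its part of degree $a-1$ is
$$\sum_b(-1)^{b-1}\lambda_b\,e_{b-1}h_{a-b}=0$$
in $a-1$ variables. Pieri's rule writes these products as sums of consecutive hook Schur polynomials, which are linearly independent. Hence $\lambda_1=\dots=\lambda_a$ and $\lambda_0=a\lambda_1$. This proves the statement on linear combinations. It also shows that each $R_b$ and each $R_{b'}/R_b$, including $\kappa_1$, is irrational.

*The constant $\kappa_2$.* The case $a=2$ is in Section 8, so let $a\ge3$. Suppose that $\dot\Theta=\kappa\in\mathbb Q$. Then the same value is obtained when $v_2,\dots,v_a$ are replaced by any $a-1$ distinct roots.

Let $p^k\,\|\,a$, and choose the $a-2$ unit roots together with one root $v\in Z_p$. By Hensel's lemma over $\mathbb Z_p[\varepsilon]/(\varepsilon^2)$, the kernel has a monic factor congruent to $x^a-\frac nc(1+\varepsilon)$ modulo $p^k$. It accounts for $u_1$, $v_1$ and the unit roots. Let $h'_j$ be the complete symmetric functions of these $a$ roots. For $1\le j<a$, both $h_j'$ and its derivative are divisible by $p^k$. Put
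$$H=\sum_{j=0}^{a-1}h'_jv^{a-1-j},\qquad\eta=h'_{a-1}/H,\qquad\chi=u_1+v_1-h'_1.$$
Then $\Theta=-(1-\chi/v)(1-\eta)$. By (3.1), $\dot\Theta-\kappa$ is a rational function of $v$ with denominator $H^2(v^a-1)$ and numerator of degree at most $3a-2$. It vanishes at the $c$ points of $Z_p$.

If $c\ge3a-1$, it vanishes identically. It then has no pole at $v=1$, so $\partial\Theta/\partial v=0$ there. But this derivative is congruent to $-2$ modulo $p^k$. Choosing $p^k>2$ gives a contradiction.

Let $c\le3a-2$. For $v\in Z_p$, both $\eta$ and $\dot\eta$ have valuation at least $k(c-a+1)/c$, and
$$\kappa v=\Bigl(\dot\chi-\chi\frac{\dot v}v\Bigr)(1-\eta)+(v-\chi)\dot\eta .$$
By (3.1), the first bracket equals
$$\lambda=\frac{2(c+2a+3)}{3ac}$$
up to a term of valuation at least $ka/c$. The relation $\kappa v\approx\lambda$ cannot hold for all $v\in Z_p$, because these roots are pairwise inequivalent for $\approx$. Hence
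$$\nu(\lambda)\ge\frac kc\min(a,c-a+1)>0\qquad\text{for every }p\mid a.$$
This forces $a\mid c+3$, so $c=2a-3$ or $c=3a-3$. Then $c\lambda$ is $8/3$ or $10/3$, while $\nu(\lambda)\ge k/3$ for every $p\mid a$. So $a$ divides $8^3$ or $10^3$, and $n$ is bounded. ∎

## 8. Duchon's club and the other slopes $2/c$

For $a=2$, let $v$ be the unique root of $f$ outside the unit circle. Theorem 3.1 gives
$$\kappa_1=-\frac v{v+2},\qquad\kappa_2=\frac{v\,\bigl((c+1)v^2-c-7\bigr)}{2nc\,(v+2)^2(v^2-1)}.$$
For $c=5$ we have $v=-1.239618\ldots$, so $\kappa_1=1.63025\ldots$ and $\kappa_2=0.15866\ldots$, in agreement with [2].

*Proof of Theorem 2.2.* At $p=2$ all $c$ roots have valuation $1/c$. So $f$ is irreducible and $G$ contains a $c$-cycle. Clearly $\mathbb Q(\kappa_1)=\mathbb Q(v)$. Both $c+1$ and $c+7$ are even, and exactly one is divisible by 4. Hence $\nu(\kappa_2)\equiv\pm1/c$ modulo $\mathbb Z$, and $\mathbb Q(\kappa_2)=\mathbb Q(v)$. For $c=3$ this field is cubic, so radicals suffice.

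Let $c\ge5$. If $c$ is prime, inertia at $c$ contains a transposition, so $G=\mathrm{Sym}(c)$. Suppose that $c$ is composite and $G$ is solvable. Take a system of $r$ minimal blocks of size $m>1$. The group induced on a block is primitive and solvable, and contains an $m$-cycle. As $m$ is odd, (J) shows that $m$ is prime and that this group lies in $AGL_1(m)$. So $r>1$, and $n$ is prime by Case 1 of Proposition 6.1.

Suppose that a prime $q\ne m$ divides $c$. By Lemma 4.3, each block contains one of the $q$ roots of $Z_q\cup C_q$. Since $q\mid r$, we get $r=q$, and each block contains exactly one of them. Now $q\,\|\,c$, so $I$ exchanges the two roots of $Z_q$, and a block meeting $Z_q$ is not $I$-stable. But this block contains a wild root of level 1, hence its whole $I$-orbit. This is a contradiction.

So $c$ is a power of $m$, and by Lemma 4.3 the set $B_0=Z_m\cup C_m$ is a block. If $m\ge5$, the element $\tau$ of Lemma 4.4 acts nontrivially on $B_0$ and fixes two of its points. This is impossible in $AGL_1(m)$.

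If $m=3$, put $\pi_B=\prod_{x\in B}x^{-1}$. These numbers have 2-adic valuation $-1/r$, so $\sum\pi_B$ is an integer. It is congruent to $r$ modulo $n=3r+2$, and its modulus is at most $r(3r+1)^{1/r}$. As $r$ is a power of 3, this bound is less than $n-r$, so the sum equals $r$. At the prime 3, however, $\pi_{B_0}\equiv0$ and every other $\pi_B\equiv1$. So the sum is congruent to $r-1$ modulo 3, a contradiction. ∎

## 9. Conclusion

The quintic constants of slope $2/5$ are an instance of a general law: for all but finitely many slopes, Knuth's constants have the largest degree that the kernel method allows, and no expression by radicals.

Our result falls short of a complete classification in one respect. For $a\ge3$ we have not determined the finite set of possible exceptions, and the threshold that our estimates would give is far beyond computation. Two questions remain open.

- Does the degree formula of Theorem 2.1 hold for every slope $a/c$ with $2\le a<c$?
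- Is $2/3$ the only such slope whose constants are expressible by radicals?

Theorem 2.2 answers both positively for $a=2$.

## References

1. C. Banderier and P. Flajolet. Basic analytic combinatorics of directed lattice paths. *Theoret. Comput. Sci.* 281 (2002), 37–80.
2. C. Banderier and M. Wallner. Lattice paths of slope 2/5. *Proceedings of ANALCO 2015*, 105–113. arXiv:1605.02967.
3. C. Banderier and M. Wallner. The kernel method for lattice paths below a line of rational slope. In *Lattice Path Combinatorics and Applications*, Springer, 2019. arXiv:1606.08412.
4. M. T. L. Bizley. Derivation of a new formula for the number of minimal lattice paths from $(0,0)$ to $(km,kn)$. *J. Inst. Actuar.* 80 (1954), 55–62.
5. A. Borisov. On some polynomials allegedly related to the abc conjecture. *Acta Arith.* 84 (1998), 109–128.
6. A. Borisov, M. Filaseta, T. Y. Lam and O. Trifonov. Classes of polynomials having only one non-cyclotomic irreducible factor. *Acta Arith.* 90 (1999), 121–153.
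7. M. Bousquet-Mélou. Discrete excursions. *Sém. Lothar. Combin.* 57 (2008). arXiv:math/0701171.
8. P. Deligne. Les corps locaux de caractéristique $p$, limites de corps locaux de caractéristique 0. In *Représentations des groupes réductifs sur un corps local*, Hermann, 1984, 119–157.
9. D. Denisov, A. Tarasov and V. Wachtel. Expansions for random walks conditioned to stay positive. arXiv:2401.09929.
10. J. D. Dixon and B. Mortimer. *Permutation Groups*. Springer, 1996.
11. P. Duchon. On the enumeration and generation of generalized Dyck words. *Discrete Math.* 225 (2000), 121–135.
12. P. Flajolet and R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press, 2009.
13. G. A. Jones. Primitive permutation groups containing a cycle. *Bull. Aust. Math. Soc.* 89 (2014), 159–165. arXiv:1209.5169.
14. T. Nakamigawa and N. Tokushige. Counting lattice paths via a new cycle lemma. *SIAM J. Discrete Math.* 26 (2012), 745–754.
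15. J.-P. Serre. *Local Fields*. Springer, 1979.
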